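\documentclass[10pt,reqno]{article}

\usepackage[b5paper,top=1.2in,left=0.9in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\qc}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\operatorname{Dom}}

\numberwithin{equation}{section}

\begin{document}

\title{Gauss-Lusztig Decomposition for $GL_q^+(N,\R)$\\ by Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ip's Gauss-Lusztig decomposition of the positive quantum group $GL_q^+(N,\R)$. It rests on one observation: an elementary column operation with a suitably $q$-commuting coefficient neither creates nor destroys the relations of $GL_q(N)$. Performing such operations shows that Ip's relations between the Lusztig variables are sufficient. Undoing them shows that the relations are necessary, and also computes the initial minors and their commutation exponents. The same steps, carried out on operators, give positivity and the modular double.
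\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the Gauss-Lusztig decomposition of $GL_q^+(N,\R)$, due to Ip \cite{Ip}, directly from the defining relations and by a single elementary mechanism.

A totally positive matrix factors as $U^-TU^+$, where $T$ is diagonal and $U^\pm$ are products of elementary matrices along a reduced word for the longest permutation \cite{Lu}. For a standard choice of word, the initial minors are monomials in the parameters of the factorization \cite{BFZ}. Write $b_{mn}$, $T_k$ and $a_{mn}$ for the parameters of $U^-$, $T$ and $U^+$. Ip found a quantum version of this picture, which extends to Faddeev's modular double \cite{Fa}. We prove it in the following form.

\begin{Thm}[Gauss-Lusztig decomposition, {\cite[Theorem 1.1]{Ip}}]\label{intro1}
Let $q=e^{\pi ib^2}$ with $0<b<1$. There are $N^2$ positive self-adjoint operators
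$$b_{mn},\quad T_k,\quad a_{mn}\qquad(1\le n\le m\le N-1,\ 1\le k\le N),$$
any two of which commute or $q^{2}$-commute, such that
\begin{itemize}
\item[(1)] the entries of $U^-TU^+$ represent $GL_q(N)$ faithfully;
\item[(2)] the entries of $TU^+$ and of $U^-T$ represent the upper and the lower quantum Borel subgroup faithfully;
\item[(3)] every $a_{mn}$ commutes with every $b_{m'n'}$.
\end{itemize}
The powers $x^{1/b^2}$ of these operators have the same properties for $\til q=e^{\pi ib^{-2}}$.
\end{Thm}

The substance of this statement is the main algebraic theorem of \cite{Ip}. It is stated in full as Theorem \ref{main} below.

\begin{Thm}[{\cite[Theorem 5.1]{Ip}}]\label{intro2}
If the parameters are not zero divisors, then $TU^+$ is a $GL_q(N)$ matrix if and only if they satisfy the $q$-commutation relations \eqref{rel}. Its initial minors $x_{ij}$, $i<j$, are then explicit monomials. In every $GL_q(N)$ matrix these minors commute up to explicit powers of $q^2$.
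\end{Thm}

The idea is to read the relations \eqref{rel} as one rule: a variable that modifies column $m+1$ must $q^2$-commute with that column of the matrix built so far, and commute with the other columns. Four identities show that such a modification preserves the $GL_q(N)$ relations \emph{in both directions}. So we can attach the elementary factors one at a time, and we can also remove them one at a time.

The proof in \cite{Ip} expands the minors into monomials, reorders and cancels these, counts commutations case by case, and ends with an induction on $N$. Parts of the theorem can also be obtained from other work, after a change of normalization. Maps into skew polynomial rings attached to reduced words go back to Feigin, and were studied in all types by Berenstein \cite{Be} and Oya \cite{Oy}. The shortest route known to us for the ``if'' part multiplies rank one blocks over mutually commuting tori and uses the coproduct, as in \cite{Do,ZZZ}; one then passes to the Lusztig variables by a monomial substitution. Minors can be computed by a quantum Lindstr\"om lemma \cite{Cas1,DK,ZZZ}, and their quasi-commutation is an instance of the theorem of Leclerc and Zelevinsky \cite{LZ}. The ``only if'' part needs a further argument. Here all these parts come from the same column operation, and none of the results just listed is used.

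The closest earlier method is Cauchon's deleting derivations algorithm \cite{Cau}, which also reduces a quantum matrix to $q$-commuting variables by elimination; see also \cite{Cas2}. Our pivots $t_{rc}$ play the role of his final variables, and Theorem \ref{embed} is the analogue of his embedding. At $q=1$ our procedure is Neville elimination \cite{GP}. What we add is the reversible step for adjacent columns, which needs no localization and no intermediate algebras, and the deduction of the whole theorem from it.

Two statements in \cite{Ip} need adjusting. The ``only if'' part requires a nondegeneracy assumption, and the relations among the $b_{mn}$ must be reversed; see Remark \ref{compare}. We do not treat the minimal number of $q$-tori or the $L^2$ theory. For the realization as a locally compact quantum group, see \cite{DSSV}.

Sections \ref{sec:par} and \ref{sec:glqn} fix the parametrization and the definition of $GL_q(N)$. Section \ref{sec:gauss} proves Theorem \ref{intro2} for factorized matrices, and Section \ref{sec:torus} extends its last assertion to all $GL_q(N)$ matrices. Section \ref{sec:pos} proves Theorem \ref{intro1}, together with positivity of the matrix entries and the transcendental relations.

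\section{The Lusztig parametrization}\label{sec:par}

All matrices are $N\times N$, with entries in an associative unital $\C$-algebra. No commutation relations are assumed in this section. Let $E_{ij}$ be the matrix units, and put
$$X_m^+(a)=I+aE_{m,m+1},\qquad X_m^-(a)=I+aE_{m+1,m}.$$
As in \cite{Ip}, let
\begin{equation}\label{U1}
U^+=\prod_{n=1}^{N-1}\Big(I+\sum_{m\ge n}a_{mn}E_{m,m+1}\Big)=\prod_{n=1}^{N-1}X^+_{N-1}(a_{N-1,n})\cdots X^+_n(a_{nn}).
\end{equation}
We regroup the elementary factors as
\begin{equation}\label{U2}
U^+=C_{N-1}\cdots C_1,\qquad C_r=X^+_r(a_{r1})X^+_{r+1}(a_{r+1,2})\cdots X^+_{N-1}(a_{N-1,N-r}).
\end{equation}
This is allowed because $X^+_m(a)$ and $X^+_{m'}(a')$ commute for $|m-m'|\ge2$, whatever $a$ and $a'$ are, and because in both products
\begin{equation}\label{order}
a_{mn'}\text{ precedes }a_{mn}\iff n'<n,\qquad a_{m+1,n'}\text{ precedes }a_{mn}\iff n'\le n .
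\end{equation}
The matrix $U^-$ of \cite{Ip} is obtained from \eqref{U2} by replacing each $X_m^+(a_{mn})$ with $X_m^-(b_{mn})$. Let $T=\operatorname{diag}(T_1,\dots,T_N)$. The matrix $T^+$ of \cite{Ip} is the case $T_k=v_{k-1}$, $v_0=1$.

We order the variables as they occur in $U^-TU^+$, using \eqref{U2}, and give them degrees in $\Z^N=\bigoplus_k\Z\eps_k$:
$$\deg b_{mn}=0,\qquad \deg T_k=\eps_k,\qquad \deg a_{mn}=\eps_{m+1}-\eps_m .$$
The $k$-th coordinate of the degree is written $\deg_k$. The \emph{pivots} are the monomials
$$t_{rc}=T_r\,a_{r1}a_{r+1,2}\cdots a_{c-1,c-r}\qquad(r\le c),$$
so that $t_{rr}=T_r$ and $\deg t_{rc}=\eps_c$.

Let $L$ be either $T$ or $U^-T$. A \emph{partial product} of $LU^+$ is $L$ times an initial segment of the elementary factors in \eqref{U2}.

\begin{Lem}\label{shape}
\begin{itemize}
\item[(1)] Each entry in column $k$ of a partial product is a sum of monomials of degree $\eps_k$ in the variables used so far.
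\item[(2)] Let $Z=YX_m^+(a)$ be a partial product whose last factor belongs to $C_r$. The first $r-1$ rows of $Y$ and $Z$ are those of $L$. From the diagonal onwards, row $r$ of $Y$ is $(t_{rr},\dots,t_{rm},0,\dots,0)$, and row $r$ of $Z$ has the additional entry $t_{r,m+1}=t_{rm}a$.
\end{itemize}
\end{Lem}
\begin{proof}
Right multiplication by $X_m^+(a)$ adds column $m$, times $a$, to column $m+1$. This gives (1). The factors of $C_s$ have $m\ge s$, so they leave the first $s-1$ rows of the lower triangular matrix $L$ unchanged. Hence row $r$ is first changed by $C_r$, which fills it from left to right.
\end{proof}

\section{Definition of $GL_q(N)$}\label{sec:glqn}

Until Section \ref{sec:pos}, $q$ is any nonzero complex number. Put $\kappa=q^2-1$. We use the normalization of \cite{Ip}.

\begin{Def}\label{defgl}
A matrix $Z=(z_{ij})$ is a \emph{$GL_q(N)$ matrix} if each of its $2\times2$ submatrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ satisfies
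\begin{gather*}
AB=BA,\qquad CD=DC,\qquad AD-BC=DA-CB,\\
AC=q^2CA,\qquad BD=q^2DB,\qquad BC=q^2CB.
\end{gather*}
The algebra with generators $z_{ij}$ and these relations is denoted by $GL_q(N)$. The upper and lower \emph{quantum Borel subgroups} are its quotients by the $z_{ij}$ with $i>j$ and with $i<j$, respectively.
\end{Def}

Equivalently, the entries within each row commute, and whenever a row $f=(f_j)$ lies above a row $g=(g_j)$,
\begin{equation}\label{R}
R_{jk}:=f_jg_k-g_kf_j-\kappa\,g_{\min(j,k)}f_{\max(j,k)}=0\qquad\text{for all }j,k.
\end{equation}
Two facts are immediate from Definition \ref{defgl}. A diagonal matrix is a $GL_q(N)$ matrix exactly when its entries commute. Reversing the order of both rows and columns exchanges $GL_q(N)$ matrices with $GL_{q^{-1}}(N)$ matrices.

Minors are defined by the usual signed sum, with the factors of each term ordered by rows from top to bottom. For any matrix, a minor is additive in each column and vanishes if two columns are equal. The \emph{initial minor} $x_{i,i+j}$, $j\ge0$, uses rows $1,\dots,i$ and columns $j+1,\dots,j+i$. In particular $x_{NN}=\det_q$.

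We write $\qc xy=\nu$ as an abbreviation for the relation $xy=q^{2\nu}yx$. Such exponents add over products. Call $x$ \emph{regular} if $xy=0$ implies $y=0$. Products of regular elements are regular, and cancelling $x$ on the left shows that
\begin{equation}\label{cancel}
x\text{ regular},\quad \qc wx=\nu,\quad \qc w{xy}=\nu+\nu'\quad\Longrightarrow\quad\qc wy=\nu'.
\end{equation}

\begin{Def}
An element $w$ has \emph{weight} $\lambda\in\Z^N$ on a matrix $Y=(y_{ik})$ if $\qc w{y_{ik}}=\lambda_k$ for all $i,k$.
\end{Def}

\section{Gauss-Lusztig decomposition of $GL_q(N)$}\label{sec:gauss}

Ip's relations for the variables $T_k$, $a_{mn}$ are
\begin{equation}\label{rel}
\begin{aligned}
a_{mn}T_{m+1}&=q^2T_{m+1}a_{mn},\\
a_{mn}a_{mn'}&=q^2a_{mn'}a_{mn}&&(n>n'),\\
a_{mn}a_{m-1,n'}&=q^2a_{m-1,n'}a_{mn}&&(n\le n'),
\end{aligned}
\end{equation}
together with the requirement that all other pairs commute.

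\begin{Thm}\label{main}
\begin{itemize}
\item[(1)] If \eqref{rel} holds, then $TU^+$ is a $GL_q(N)$ matrix. Conversely, if $TU^+$ is a $GL_q(N)$ matrix and the variables are regular, then \eqref{rel} holds.
\item[(2)] If \eqref{rel} holds, the initial minors of $TU^+$ are the ordered products
\begin{equation}\label{minor}
x_{i,i+j}=t_{1,1+j}\cdots t_{i,i+j}=\Big(\prod_{m=1}^i\prod_{n=1}^ja_{m+n-1,n}\Big)T_1\cdots T_i .
\end{equation}
\item[(3)] In every $GL_q(N)$ matrix,
\begin{equation}\label{power}
x_{i,i+j}\,x_{k,k+l}=q^{2P(i,j;k,l)}\,x_{k,k+l}\,x_{i,i+j},
\end{equation}
where $P(k,l;i,j)=-P(i,j;k,l)$ and, for $j\le l$,
\begin{equation}\label{P}
P(i,j;k,l)=-\#\{(r,s)\mid 1\le r\le i,\ 1\le s\le k,\ 0<r-s\le l-j\}.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Cor}\label{gauss}
Assume \eqref{rel}, assume that
\begin{equation}\label{relb}
\begin{aligned}
T_mb_{mn}&=q^2b_{mn}T_m,\\
b_{mn'}b_{mn}&=q^2b_{mn}b_{mn'}&&(n>n'),\\
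b_{m-1,n'}b_{mn}&=q^2b_{mn}b_{m-1,n'}&&(n\le n'),
\end{aligned}
\end{equation}
and let all remaining pairs of variables commute. Then $U^-T$ and $U^-TU^+$ are $GL_q(N)$ matrices, and \eqref{minor} also holds for $U^-TU^+$.
\end{Cor}

\begin{Rem}\label{compare}\upshape
We compare these statements with \cite[Theorem 5.1, Corollary 5.2]{Ip}.

(a) Regularity holds for nonzero elements of a domain and for invertible elements. The assumption is implicit in \cite{Ip} and cannot be dropped. For $N=3$, $T=I$ and $(a_{11},a_{21},a_{22})=(0,1,-1)$ we have $TU^+=I$, although \eqref{rel} fails when $q^2\ne1$.

(b) In \cite{Ip} the indices on the right of \eqref{power} are misprinted, and $P$ is given as
\begin{align*}
&\#\{(m,n)\in[1,i]\times[1,j]\mid l+2\le m+n\le k+l+1\}\\
&\qquad-\#\{(m,n)\in[1,k]\times[1,l]\mid m+n\le i\}.
\end{align*}
Put $(r,s)=(m,m+n-l-1)$ in the first set and $(r,s)=(m+n,m)$ in the second. They become the sets of $(r,s)\in[1,i]\times[1,k]$ with $l-j<r-s\le l$ and with $0<r-s\le l$. So this expression equals \eqref{P}.

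(c) In \cite{Ip} the diagonal is split as $T_k=u_kv_{k-1}$, with $\{b_{mn},u_m\}$ commuting with $\{a_{mn},v_m\}$. Corollary \ref{gauss} applies when $\{b_{mn},u_m\}$ obey the relations of $\{a_{mn},v_m\}$ with $q^{-1}$ in place of $q$. The relations among the $b_{mn}$ are printed there with $q$ instead. Our sign is forced: the first column of $U^-T$ begins with $T_1$, $b_{11}T_1$, $b_{21}b_{11}T_1$, and for invertible variables the column relations give $b_{11}b_{21}=q^2b_{21}b_{11}$.
\end{Rem}

By \eqref{order}, the relations \eqref{rel} say exactly that the $T_k$ commute and that
\begin{equation}\label{rule}
\qc{a_{mn}}{y}=\deg_{m+1}y\qquad\text{for every variable $y$ preceding $a_{mn}$.}
\end{equation}
We use them in this form. The first lemma is the mechanism of the proof, and the other two serve only for the converse in (1).

\begin{Lem}\label{col}
Let $a$ have weight $\eps_{m+1}$ on $Y$, and put $Z=YX^+_m(a)$.
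\begin{itemize}
\item[(1)] $Z$ is a $GL_q(N)$ matrix if and only if $Y$ is.
\item[(2)] $Y$ and $Z$ have the same minors on any set of columns that contains $m$ or omits $m+1$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Put $n=m+1$. Take a row $f$ of $Y$ above a row $g$, and mark the corresponding quantities for $Z$ with a prime. The only entries that change are $f'_n=f_n+f_ma$ and $g'_n=g_n+g_ma$. For $k\ne n$, the element $a$ commutes with column $k$, and either $k\le m<n$ or $m<n<k$. Therefore
\begin{gather*}
[f'_k,f'_n]=[f_k,f_n]+[f_k,f_m]\,a,\\
R'_{kn}=R_{kn}+R_{km}\,a,\qquad R'_{nk}=R_{nk}+R_{mk}\,a,
\end{gather*}
and the first identity holds for every row. Moving $a$ to the right in $R'_{nn}=f'_ng'_n-q^2g'_nf'_n$ gives
\begin{align*}
R'_{nn}&=R_{nn}+(f_ng_m+q^2f_mg_n-q^2g_nf_m-q^4g_mf_n)\,a+R_{mm}\,a^2\\
&=R_{nn}+(R_{nm}+q^2R_{mn})\,a+R_{mm}\,a^2 .
\end{align*}
The relations not involving column $n$ are unchanged. These formulas are unitriangular, so the relations for $Z$ all vanish exactly when those for $Y$ do.

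(2) Suppose the set contains both $m$ and $n$, the other case being trivial. The two minors differ by the minor of $Y$ with column $n$ replaced by column $m$ times $a$. Since $a$ commutes with all entries remaining in this minor, it factors out on the right and leaves two equal columns.
\end{proof}

\begin{Lem}\label{transfer}
Let $Z$ be a partial product of $TU^+$ with regular variables. If $w$ has weight $\lambda$ on $Z$, then $\qc wy=\lambda\cdot\deg y$ for every variable $y$ of $Z$.
\end{Lem}
\begin{proof}
This is clear for $Z=T$. Let $Z=YX_m^+(a)$. By Lemma \ref{shape}, $Z$ has entries $t_{rm}$ and $t_{rm}a$ in columns $m$ and $m+1$, so $\qc wa=\lambda_{m+1}-\lambda_m$ by \eqref{cancel}. Hence $w$ also has weight $\lambda$ on $Y=ZX_m^+(-a)$, and induction applies.
\end{proof}

\begin{Lem}\label{last}
Let $Z=YX_m^+(a)$ be a partial product of $TU^+$ with regular variables. If $Z$ is a $GL_q(N)$ matrix, then $a$ has weight $\eps_{m+1}$ on $Y$.
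\end{Lem}
\begin{proof}
Let the last factor belong to $C_r$. By Lemma \ref{shape}, row $r$ of $Z$ has entries $t=t_{rm}$ and $t'=ta$ in columns $m$ and $m+1$, followed by zeros. As $t$ and $t'$ commute, $a$ commutes with both by \eqref{cancel}. Again by \eqref{cancel}, it suffices to find, for each nonzero entry $y=y_{ik}$ of $Y$, an integer $\nu$ with
$$\qc ty=\nu,\qquad\qc{t'}y=\nu+\delta_{k,m+1}.$$

If $i\le r$, then $k\le m$ and $\nu=0$ works. Indeed, $y$ either lies in row $r$ of $Z$, or equals $T_i$ with $i<r$, and then the last term of \eqref{R} contains the factor $z_{ri}=0$.

If $i>r$, apply \eqref{R} to row $r$ and row $i$ of $Z$, and call the latter $g$.
\begin{itemize}
\item For $k\le m$ we have $y=g_k$ and $\nu=1$.
\item For $k>m+1$ we have $y=g_k$ and $\nu=0$, because $z_{rk}=0$.
\item For $k=m+1$ we have $y=g_{m+1}-g_ma$ and $\nu=0$, because
$$[t,g_{m+1}]=\kappa\,g_mt'=[t,g_ma],\qquad\qc{t'}{g_{m+1}}=1,\qquad\qc{t'}{g_ma}=1.\qedhere$$
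\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume \eqref{rel}. By \eqref{rule} and Lemma \ref{shape}(1), each $a_{mn}$ has weight $\eps_{m+1}$ on the partial product preceding it. Since $T$ is a $GL_q(N)$ matrix, Lemma \ref{col} shows that every partial product is one.

Conversely, we show by induction that if a partial product $Z$ is a $GL_q(N)$ matrix, then its variables satisfy their relations. This is clear for $Z=T$. If $Z=YX_m^+(a)$, then $a$ has weight $\eps_{m+1}$ on $Y$ by Lemma \ref{last}. By Lemma \ref{col}, $Y$ is a $GL_q(N)$ matrix, so the induction hypothesis covers the variables of $Y$. Lemma \ref{transfer}, applied to $Y$ with $w=a$, gives \eqref{rule} for $a$.

(2) Take $L=T$ and put $Z_r=LC_{N-1}\cdots C_r$, with $Z_N=L$. Let $d_r$ be the minor of $Z_r$ on rows $r,\dots,i$ and columns $r+j,\dots,i+j$. Thus $d_1=x_{i,i+j}$, and we put $d_{i+1}=1$. Remove from the end of $Z_r$ the factors $X^+_m$ of $C_r$ with $m\ge r+j$. By Lemma \ref{col}(2) the minor does not change. Its first row is now $(t_{r,r+j},0,\dots,0)$, and its columns after the first are those of $Z_{r+1}$. Hence $d_r=t_{r,r+j}\,d_{r+1}$, which is the first equality in \eqref{minor}. The second follows because $T_r$ commutes with $a_{mn}$ for $m\ge r$.

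(3) Assume \eqref{rel}. Two pivots $t_{rc}$ and $t_{rd}$ commute, as they lie in one row of $Z_r$. Let $r<s$. Then $T_r$ commutes with $t_{sd}$, and the other factors $a_{mn}$ of $t_{rc}$, where $r\le m<c$, come after all variables of $t_{sd}$. By \eqref{rule}, each of them contributes $\delta_{m+1,d}$ to the exponent. So
\begin{equation}\label{tt}
\qc{t_{rc}}{t_{sd}}=\begin{cases}1&d\le c,\\0&d>c,\end{cases}\qquad(r<s).
\end{equation}
For $j\le l$, it follows that $\qc{t_{r,r+j}}{t_{s,s+l}}$ is $-1$ if $0<r-s\le l-j$, and $0$ otherwise. Summing over $r\le i$ and $s\le k$ proves \eqref{power} for the monomials \eqref{minor}. Corollary \ref{every} below extends it to every $GL_q(N)$ matrix.
\end{proof}

Let $\cA_q$ be the algebra generated by the $N^2$ variables subject to the relations of Corollary \ref{gauss}. It is a skew polynomial ring. The ordered monomials form a basis, and inverting the variables embeds it in a quantum torus.

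\begin{proof}[Proof of Corollary \ref{gauss}]
It suffices to work in $\cA_q$, so we may invert the $T_k$. Then
\begin{equation}\label{beta}
X^-_m(b_{mn})\,T=T\,X^-_m(\beta_{mn}),\qquad\beta_{mn}=T_{m+1}^{-1}b_{mn}T_m .
\end{equation}
If $b'=b_{m'n'}$ precedes $b_{mn}$, then \eqref{order} and \eqref{relb} give
$$\qc{b_{mn}}{b'}=\delta_{m',m+1}-\delta_{m',m},\qquad\qc{T_{m+1}^{-1}T_m}{b'}=\delta_{m',m}-\delta_{m',m+1}.$$
So $\beta_{mn}$ commutes with $b'$. Also $\qc{\beta_{mn}}{T_k}=-\delta_{km}$. Hence $\beta_{mn}$ has weight $-\eps_m$ on $VT$, where $V$ is the product of the factors of $U^-$ preceding $X_m^-(b_{mn})$.

Reversing the order of rows and columns, Lemma \ref{col}(1) for $q^{-1}$ shows that $VX_m^-(b_{mn})T=VT\,X_m^-(\beta_{mn})$ is a $GL_q(N)$ matrix whenever $VT$ is. By induction $U^-T$ is one. Finally, \eqref{rule} also holds for $y=b_{m'n'}$, so the proofs of the first half of (1) and of (2) apply with $L=U^-T$.
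\end{proof}

\section{Embedding into a quantum torus}\label{sec:torus}

By Corollary \ref{gauss} there is a homomorphism
$$\pi:GL_q(N)\longrightarrow\cA_q,\qquad z_{ij}\longmapsto(U^-TU^+)_{ij}.$$
The usual leading term argument shows that it loses no information.

\begin{Thm}\label{embed}
The map $\pi$ is injective. So are the maps from the two quantum Borel subgroups defined by $TU^+$ and $U^-T$.
\end{Thm}
\begin{proof}
Relation \eqref{R} moves a generator from a lower row to the left of one from a higher row, and generators in the same row commute. So $GL_q(N)$ is spanned by the monomials $\prod z_{ij}^{n_{ij}}$ with rows ordered from bottom to top. We show that their images are linearly independent.

We have $\pi(z_{ij})=\sum_{k\le\min(i,j)}U^-_{ik}T_kU^+_{kj}$, where
$$U^-_{ik}=\sum_{n_{i-1}\le\dots\le n_k}b_{i-1,n_{i-1}}\cdots b_{k,n_k},\qquad U^+_{kj}=\sum_{n_k<\dots<n_{j-1}}a_{k,n_k}\cdots a_{j-1,n_{j-1}},$$
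and $1\le n_m\le m$ throughout. Give $b_{mn}$, $a_{mn}$ and $T_k$ the heights $n$, $-n$ and $kM$, with $M$ large, and extend additively to monomials. Then $\pi(z_{ij})$ has a unique highest term, namely
$$\mu_{ij}=t_{ij}\quad(i\le j),\qquad\mu_{ij}=b_{i-1,j}\cdots b_{jj}T_j\quad(i>j).$$
The exponent vectors of these $N^2$ monomials form a basis of $\Z^{N^2}$, since
$$\mu_{ii}=T_i,\qquad\mu_{i,j+1}=\mu_{ij}a_{j,j+1-i}\quad(i\le j),\qquad\mu_{i+1,j}=b_{ij}\mu_{ij}\quad(i\ge j).$$
So the images of distinct spanning monomials have non-proportional highest terms, and are independent. For the Borel subgroups use only the $z_{ij}$ with $i\le j$, or with $i\ge j$; their highest terms are the same $\mu_{ij}$.
\end{proof}

\begin{Cor}\label{every}
Relation \eqref{power} holds in every $GL_q(N)$ matrix.
\end{Cor}
\begin{proof}
By Corollary \ref{gauss}, $\pi$ sends the initial minors to the monomials \eqref{minor}, which satisfy \eqref{power}. Hence \eqref{power} holds in the algebra $GL_q(N)$, and therefore under any homomorphism from it.
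\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Positivity and the modular double}\label{sec:pos}

Now let $q=e^{\pi ib^2}$ and $\til q=e^{\pi ib^{-2}}$ with $0<b<1$. A \emph{positive operator} is a nonnegative self-adjoint operator with trivial kernel, and we put $\til A=A^{1/b^2}$. For positive operators, $\qc AB=\nu$ is understood in the integrable sense of \cite{Sch}:
\begin{equation}\label{strong}
A^{is}BA^{-is}=e^{-2\pi\nu b^2s}B\qquad(s\in\R).
\end{equation}
For $\nu=0$ this is strong commutation. In that case $AB$ denotes the closure of the product; it is positive, and $(AB)^{z}=A^{z}B^{z}$. The exponents in \eqref{strong} are antisymmetric and add over such products.

\begin{proof}[Proof of Theorem \ref{intro1}]
List the variables as $\xi_1,\dots,\xi_{N^2}$, and let $\omega_{\alpha\gamma}\in\{0,\pm1\}$ be the exponent prescribed for $\qc{\xi_\alpha}{\xi_\gamma}$ in $\cA_q$. On $L^2(\R^{N^2})$ put
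$$p_\alpha=\frac1{2\pi i}\frac{\partial}{\partial x_\alpha},\qquad h_\alpha=x_\alpha+\frac12\sum_\gamma\omega_{\gamma\alpha}p_\gamma,\qquad\xi_\alpha=e^{2\pi bh_\alpha}.$$
Then $[h_\alpha,h_\gamma]=\frac i{2\pi}\omega_{\alpha\gamma}$, and the Weyl relations give \eqref{strong} with $\nu=\omega_{\alpha\gamma}$.

Let $\cW$ be the span of the Gaussians $G_c=\exp(-|x|^2+c\cdot x)$, $c\in\C^{N^2}$. It is dense, and the $G_c$ are linearly independent. The operator $\xi_\alpha$ multiplies by $e^{2\pi bx_\alpha}$ and shifts the other coordinates by imaginary amounts. So the $\xi_\alpha$ preserve $\cW$ and represent $\cA_q$ there. The monomial with exponent vector $n$ sends $G_0$ to a nonzero multiple of some $G_c$ with $\operatorname{Re}c=2\pi bn$. Hence the representation is faithful, and (1)--(3) follow from Corollary \ref{gauss} and Theorem \ref{embed}.

Since $\til\xi_\alpha=e^{2\pi b^{-1}h_\alpha}$, the same argument with $b^{-1}$ in place of $b$ proves the statement for $\til q$. The two families commute on $\cW$, because $e^{2\pi i\omega_{\alpha\gamma}}=1$.
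\end{proof}

It remains to see that the matrix entries themselves are positive, and that the two halves of the modular double are related entry by entry. The operator $b_{11}T_1$ is not symmetric, but $qb_{11}T_1$ is. So we form $Z=U^-TU^+$ with $qb_{mn}$ in place of $b_{mn}$, which does not affect the relations. We form $\til Z=(\til z_{ij})$ in the same way from $\til q\,\til b_{mn}$, $\til T_k$ and $\til a_{mn}$.

\begin{Thm}\label{positive}
Each $z_{ij}$ extends from $\cW$ to a positive operator $\mathbf z_{ij}$ such that $\mathbf z_{ij}^{1/b^2}$ extends $\til z_{ij}$. It is obtained by performing the column operations on operators, and every sum that occurs is self-adjoint on the intersection of the domains of its two terms.
\end{Thm}

This corresponds to \cite[Corollary 7.4]{Ip} and the first assertion of \cite[Theorem 7.5]{Ip}. The argument there treats the terms of an entry as pairwise $q^2$-commuting. They need not be: the terms $T_3a_{31}a_{44}$ and $T_3a_{32}a_{43}$ of $(TU^+)_{35}$ commute. Column operations avoid this, since they add only two terms at a time.

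We need a known lemma of Volkov \cite{Vo}; see also \cite{Ru}. We include a proof to make the domains precise.

\begin{Lem}\label{volkov}
If $A,B$ are positive and $\qc AB=1$, then $A+B$ is positive on $\Dom A\cap\Dom B$, and $(A+B)^{1/b^2}$ extends $\til A+\til B$.
\end{Lem}
\begin{proof}
We use these properties of Faddeev's quantum dilogarithm $\Phi$, from the appendix of \cite{FKV}. It is holomorphic and nonzero for $|\operatorname{Im}z|<(b+b^{-1})/2$, and
$$\overline{\Phi(z)}=\Phi(\bar z)^{-1},\qquad\Phi(z-\tfrac{ic}2)=(1+e^{2\pi cz})\,\Phi(z+\tfrac{ic}2)\quad(c=b^{\pm1}).$$
Uniformly on closed substrips, $\Phi(z)$ tends to $1$ as $\operatorname{Re}z\to-\infty$, and $e^{-\pi iz^2}\Phi(z)$ tends to a nonzero constant as $\operatorname{Re}z\to+\infty$. Thus $|\Phi(x-iy)|$ is comparable to $1+e^{2\pi xy}=1+|e^{\pi i(x-iy)^2}|$ on such substrips with $y\ge0$.

By the Stone--von Neumann theorem we may take $B=e^{2\pi bp}$ and $A=e^{2\pi b(p+x)}$ on $L^2(\R)$, up to multiplicity. Note that $p+x=e^{-\pi ix^2}p\,e^{\pi ix^2}$. By the Paley--Wiener theorem, $\Dom e^{2\pi yp}$ consists of the functions that extend holomorphically to $-y<\operatorname{Im}z<0$ with bounded $L^2$ norms on horizontal lines, and $e^{2\pi yp}\psi(x)=\psi(x-iy)$. Hence, for $0<y<(b+b^{-1})/2$,
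\begin{equation}\label{dom}
\Phi\psi\in\Dom e^{2\pi yp}\iff\psi\in\Dom e^{2\pi yp}\cap\Dom e^{2\pi y(p+x)}.
\end{equation}
Take $y=c/2$ with $c=b^{\pm1}$. Since $|\Phi(x-\frac{ic}2)|^2=1+e^{2\pi cx}$, on this domain
$$\|e^{\pi cp}\Phi\psi\|^2=\|e^{\pi cp}\psi\|^2+\|e^{\pi c(p+x)}\psi\|^2 .$$
So the positive operator $S_c=\Phi(x)^*e^{2\pi cp}\Phi(x)$ is the form sum of $e^{2\pi cp}$ and $e^{2\pi c(p+x)}$, and therefore extends their operator sum. As $b<1$, we may also take $y=b$ in \eqref{dom}, which gives $S_b=A+B$. Finally $S_b^{1/b^2}=S_{1/b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By \eqref{beta}, $Z$ is $T$ multiplied on the right by elementary matrices with parameters $q\beta_{mn}$ and $a_{mn}$. On $\cW$ each parameter equals $e^{2\pi bh}$ for an integer combination $h$ of the $h_\alpha$, and the corresponding parameter of $\til Z$ equals $e^{2\pi b^{-1}h}$. We regard the parameters as these positive operators, so their commutation relations hold in the sense of \eqref{strong}.

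Section \ref{sec:gauss} assigns to a parameter $\ell$ in position $(j,k)$ the weight $\pm\eps_k$. If a later parameter $\ell'$ has weight $\lambda$, then $\qc{\ell'}{\ell}=\lambda_k-\lambda_j$. For $\ell=a_{mn}$ this is \eqref{rule}. For $\ell=q\beta_{mn}$ it holds because $\ell'$ commutes with $b_{mn}$ and $\qc{\ell'}{T_s}=\lambda_s$ for all $s$.

Follow one row $f$ through the multiplication. We claim that at each stage:
\begin{itemize}
\item[(i)] its nonzero entries are strongly commuting positive operators;
\item[(ii)] every later parameter has its weight on $f$ in the sense of \eqref{strong};
\item[(iii)] the entries and their $1/b^2$ powers extend the corresponding entries of the two algebraic products on $\cW$.
\end{itemize}
This holds for a row of $T$. The next factor replaces $f_k$ with $f_k+f_j\ell$. By (i) and (ii), and ignoring terms that vanish, $f_j\ell$ is positive and $\qc{f_j\ell}{f_k}=\pm1$. By Lemma \ref{volkov} the sum is positive and (iii) persists. If a unitary conjugation multiplies both summands by the same constant, it multiplies the sum by that constant. Every other entry of the row commutes with both summands, which gives (i). A later parameter of weight $\lambda$ has exponent $\lambda_k$ with both, which gives (ii).
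\end{proof}

The initial minors $x_{i,i+j}$, including $\det_q$, are positive as well. Each pivot is a product of commuting variables, and the pivots in \eqref{minor} commute by \eqref{tt}.

\begin{thebibliography}{99}
\bibitem{Be}
A. Berenstein,
\textit{Group-like elements in quantum groups, and Feigin's conjecture},
arXiv:q-alg/9605016, (1996)
\bibitem{BFZ}
A. Berenstein, S. Fomin, A. Zelevinsky,
\textit{Parametrizations of canonical bases and totally positive matrices},
Adv. Math. \textbf{122}, (1996), 49--149
\bibitem{Cas1}
K. Casteels,
\textit{A graph theoretic method for determining generating sets of prime ideals in quantum matrices},
arXiv:0907.1617, (2009)
\bibitem{Cas2}
K. Casteels,
\textit{Quantum matrices by paths},
arXiv:1210.6399, (2012)
\bibitem{Cau}
G. Cauchon,
\textit{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques},
J. Algebra \textbf{260}, (2003), 476--518
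\bibitem{DK}
V. Danilov, A. Karzanov,
\textit{On universal quadratic identities for minors of quantum matrices},
arXiv:1604.00338, (2016)
\bibitem{DSSV}
K. De Commer, G. Schrader, A. Shapiro, C. Voigt,
\textit{Quantum $SL^+(N,\R)$ as a locally compact quantum group},
arXiv:2512.21579, (2025)
\bibitem{Do}
D.C. Douglas,
\textit{Points of quantum $SL_n$ coming from quantum snakes},
arXiv:2103.04471, (2021)
\bibitem{Fa}
L.D. Faddeev,
\textit{Modular double of quantum group},
arXiv:math/9912078, (1999)
\bibitem{FKV}
L.D. Faddeev, R.M. Kashaev, A.Yu. Volkov,
\textit{Strongly coupled quantum discrete Liouville theory. I: Algebraic approach and duality},
Comm. Math. Phys. \textbf{219}, (2001), 199--219
\bibitem{GP}
M. Gasca, J.M. Pe\~na,
\textit{Total positivity and Neville elimination},
Linear Algebra Appl. \textbf{165}, (1992), 25--44
\bibitem{Ip}
I.C.H. Ip,
\textit{Gauss-Lusztig decomposition for $GL_q^+(N,\R)$ and representation by $q$-tori},
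arXiv:1111.4025, (2011)
\bibitem{LZ}
B. Leclerc, A. Zelevinsky,
\textit{Quasicommuting families of quantum Pl\"ucker coordinates},
Amer. Math. Soc. Transl. Ser. 2 \textbf{181}, (1998), 85--108
\bibitem{Lu}
G. Lusztig,
\textit{Total positivity in reductive groups},
in: Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, (1994), 531--568
\bibitem{Oy}
H. Oya,
\textit{The Chamber Ansatz for quantum unipotent cells},
arXiv:1702.00383, (2017)
\bibitem{Ru}
S.N.M. Ruijsenaars,
\textit{A unitary joint eigenfunction transform for the A$\Delta$Os $\exp(ia_\pm d/dz)+\exp(2\pi z/a_\mp)$},
J. Nonlinear Math. Phys. \textbf{12}, Suppl. 2, (2005), 253--294
\bibitem{Sch}
K. Schm\"udgen,
\textit{Operator representations of $\R_q^2$},
Publ. RIMS Kyoto Univ. \textbf{28}, (1992), 1029--1061
\bibitem{Vo}
A.Yu. Volkov,
\textit{Noncommutative hypergeometry},
Comm. Math. Phys. \textbf{258}, (2005), 257--273
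\bibitem{ZZZ}
He Zhang, Hechun Zhang, R.B. Zhang,
\textit{Representations of quantum coordinate algebras at generic $q$ and wiring diagrams},
arXiv:2205.06418, (2022)
\end{thebibliography}
\end{document}
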